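\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\PDS}{\mathsf{PDS}}
\newcommand{\PC}{\mathsf{PC}}

\begin{document}

\title{A Short Proof of the Computational Lower Bound\\
for Community Detection on Random Graphs}
\author{Claude}
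\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the problem of deciding whether an Erd\H{o}s-R\'enyi graph
with $N$ vertices and edge probability $N^{-\alpha}$ hides a community of
about $N^{\beta}$ vertices whose density is higher by a constant factor.
Hajek, Wu and Xu proved that, if planted clique is hard, no polynomial-time
test succeeds when $\alpha<\beta<\frac12+\frac{\alpha}{4}$. We give a short
and self-contained proof of their theorem. The reduction samples a random
graph at the higher density and lets the planted clique instance decide which
edges to delete. Its analysis consists of a union bound and one lemma, proved
by the chain rule for relative entropy. For each fixed density of the planted
clique instance, the proof covers a wider range of exponents than the original
theorem. It also applies to communities of deterministic size.
\end{abstract}

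\section{Introduction}

Testing a network for a small, unusually dense group of vertices is a basic
task in which statistical and computational limits appear to differ. The
statistical limits were studied by Arias-Castro and Verzelen
\cite{ACV14,VAC15}. For sparse graphs, Hajek, Wu and Xu \cite{HWX15} located
the computational limit by a reduction from planted clique. The purpose of
this paper is to give an elementary proof of their result.

We work with the model of \cite{HWX15}. Write $\calG(N,q)$ for the
Erd\H{o}s-R\'enyi law on $N$ vertices with edge probability $q$. To sample
from the planted dense subgraph law $\calG(N,K,p,q)$, first form a community
$S$ by selecting each vertex independently with probability $K/N$. Then join
pairs independently, with probability $p$ if the pair lies inside $S$ and $q$
if it does not.

\begin{definition}
In the problem $\PDS(N,K,p,q)$, one observes a graph $G$ and tests
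\[
H_0:\ G\sim\Prob_0\triangleq\calG(N,q)
\qquad\text{against}\qquad
H_1:\ G\sim\Prob_1\triangleq\calG(N,K,p,q).
\]
\end{definition}

The source of hardness is the planted clique law $\calG(n,k,\gamma)$, obtained
from $\calG(n,\gamma)$ by completing a uniformly random set of $k$ vertices to
a clique.

\begin{definition}
In the problem $\PC(n,k,\gamma)$, one observes a graph $G$ and tests
\[
H_0^{\rm C}:\ G\sim\calG(n,\gamma)
\qquad\text{against}\qquad
H_1^{\rm C}:\ G\sim\calG(n,k,\gamma).
\]
\end{definition}

The \emph{error} of a test is the sum of its Type-I and Type-II error
probabilities, so a blind guess has error one. Cliques of size a large multiple
of $\sqrt n$ can be found efficiently \cite{AKS98}. The following assumption,
which is Hypothesis~1 of \cite{HWX15}, concerns a constant
$\gamma\in(0,\frac12]$ and polynomially smaller cliques.

\begin{hypothesis}\label{hyp:PC}
If $\limsup_{n\to\infty}\frac{\log k_n}{\log n}<\frac12$, then the errors of
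any sequence of randomized polynomial-time tests for $\PC(n,k_n,\gamma)$ have
limit inferior at least one.
\end{hypothesis}

\subsection{Main Results}

Fix $c>1$ and consider the scaling $p=cq$, $q=N^{-\alpha}$,
$K=\Theta(N^\beta)$. Counting edges solves $\PDS$ when
$\beta>\frac12+\frac\alpha4$, exhaustive search solves it when $\beta>\alpha$,
and no test works when $\beta$ is below both thresholds
\cite[Section 2]{HWX15}. We do not use these facts. They single out the
\emph{hard regime} $\alpha<\beta<\frac12+\frac\alpha4$, which is the subject of
the main theorem of \cite{HWX15}. That theorem is stated for $c=2$ and makes
two assertions.
\begin{itemize}
\item \textbf{One clique density.} If Hypothesis~\ref{hyp:PC} holds for
$\gamma$, and $m=\lfloor\log_2(1/\gamma)\rfloor$, then polynomial-time tests
are asymptotically no better than guessing when $0<\alpha<\beta<1$ and
\begin{equation}\label{eq:HWX}
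\beta<\frac12+\frac{m\alpha+4}{4m\alpha+4}\,\alpha-\frac{2}{m\alpha}.
\end{equation}
\item \textbf{All clique densities.} If Hypothesis~\ref{hyp:PC} holds for every
$\gamma$, then the same is true throughout the hard regime.
\end{itemize}
Theorem~\ref{thm:main} below contains both assertions. It allows any $c>1$ and
replaces \eqref{eq:HWX} by a weaker condition. The proof uses only the textbook
inequalities listed in Section~\ref{sec:notation}.

\subsection{Connections to the Literature}

We know of three earlier proofs of hardness in this regime: the original one
\cite{HWX15}, and two by Brennan, Bresler and Huleihel \cite{BBH18,BBH19}. The
latter two cover more general pairs of distributions, which we do not attempt.
All three replace each vertex of the clique instance by a group of vertices,
and we borrow from \cite{HWX15} the choice of these groups by independent
random parents. Two obstacles then arise.

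\paragraph*{Changing the Edge Distribution}
One bit of the input must be turned into all the edges between two groups. In
\cite{HWX15} the number of these edges is drawn from two modified binomial
laws, whose positivity and accuracy have to be verified. In \cite{BBH18} a
rejection kernel produces Poisson variables, which are then split repeatedly.
In \cite{BBH19} a multivariate rejection kernel is analyzed through large
deviations of the log-likelihood ratio. We instead delete edges from a sample
of $\calG(N,p)$, and never evaluate the probability of an edge count or
configuration. The bits that govern the deletions come from a special case of
the graph cloning step of \cite{BBH19}. The new point is to let the $r$th edge
between two groups consult the $r$th clone.

\paragraph*{The Missing Diagonal}
The input has no loops, so it offers no signal for pairs within one group. This
leaves sparse holes in the community. In \cite{HWX15} the holes are shown to be
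invisible by four lemmas: a truncated second moment bound, negative
association, a comparison of binomials, and decoupling. In \cite{BBH18} they
are handled through an iterated lifting. In \cite{BBH19} a further stage is
added to the reduction, which embeds the input as a principal minor of a larger
matrix in order to plant a diagonal. We leave the holes in place, as in
\cite{HWX15}, and expose the vertices one at a time. A new vertex has one of
$k$ \emph{disjoint} groups as its hole, so the calculation reduces to the
variance of a sum of independent variables (Lemma~\ref{lmm:holes}).

\paragraph*{The Chain Rule}
Bounding relative entropy row by row, after conditioning on the latent
variables of earlier rows, is a known method. Bubeck and Ganguly \cite{BG18}
used it for Wishart matrices. It was combined with $\chi^2$ bounds for random
geometric graphs in \cite{BBN20,LMSY22}. We have not seen it applied to the
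missing diagonal.

\subsection{Notations}\label{sec:notation}

Let $[n]=\{1,\dots,n\}$. For an indexed family $(x_j)$, let $x_{<i}$ be the
subfamily with $j<i$. We write $P_X$ for the law of $X$, $\dTV$ for total
variation distance, and $D(Q\|P)=\Expect_Q\log\frac{dQ}{dP}$ for relative
entropy, with natural logarithms. We use the chain rule for $D$, its joint
convexity, and the inequalities
\begin{equation}\label{eq:standard}
2\dTV(Q,P)^2\le D(Q\|P)\le\Var_P\Big(\frac{dQ}{dP}\Big).
\end{equation}
The first is Pinsker's inequality \cite{CT06}, and the second follows from
$\log x\le x-1$. We also use the Chernoff bound
$\Prob\{Z\ge2\ell\}\le e^{-\ell/3}$ for a binomial variable $Z$ of mean $\ell$
\cite[Theorem 4.4]{MU05}. As is customary, tests may depend on the parameters
and may toss coins of prescribed bias. Rounding the biases in our reduction to
$O(\log N)$ binary digits changes its output law by only $o(1)$.

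\section{Computational Lower Bounds}\label{sec:lower}

This section describes the reduction, states its guarantee in
Proposition~\ref{prop:reduction}, and deduces Theorem~\ref{thm:main}. The
proofs are in Appendix~\ref{sec:proofs}.

Let $n,k,\ell,m$ be positive integers with $k\le n$. Let $c>1$ and
$0<\gamma\le c^{-m}$, and set $N=n\ell$, $K=k\ell$ and $p=cq$. The law
$\mu=\Bern(1/c)^{\otimes m}$ gives the all-ones word $\ones$ mass
$c^{-m}\ge\gamma$. Hence there is a probability law $\nu$ on $\{0,1\}^m$ with
\begin{equation}\label{eq:split}
\mu=\gamma\,\delta_{\ones}+(1-\gamma)\,\nu .
\end{equation}
Given a graph $G$ on $[n]$, we build a graph $\tG$ on $[N]$ in three steps. All
random choices are independent.
\begin{enumerate}
\item \textbf{Bits.} For each $1\le s\le t\le n$, make a sequence of bits
$\xi_{st}(1),\xi_{st}(2),\dots$. When $s<t$, its first $m$ bits form the word
$\ones$ if $st$ is an edge of $G$, and a sample from $\nu$ otherwise. All
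remaining bits, including those with $s=t$, are $\Bern(1/c)$.
\item \textbf{Blocks.} Give each vertex $i\in[N]$ a uniformly random parent
$\pi_i\in[n]$. \emph{Block} $(s,t)$ consists of the pairs $ij$ with
$\{\pi_i,\pi_j\}=\{s,t\}$.
\item \textbf{Thinning.} Sample $H\sim\calG(N,p)$. List the edges of $H$ in
each block $(s,t)$ lexicographically, and keep the $r$th one if and only if
$\xi_{st}(r)=1$. The kept edges form $\tG$.
\end{enumerate}
At most $\binom N2$ bits are ever read, so for fixed $m$ the running time is
polynomial in $N$.

To see why this works, note that without a clique the bits are independent
coins, which thin the density from $p$ to $q$. A clique protects the first $m$
edges in each block between two of its vertices. A block has about $p\ell^2$
edges on average, so when $p\ell^2$ is small, these blocks are likely to keep
all their edges. The children of the clique then form a community of density
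$p$, except that siblings are joined with probability $q$. Since the parents
are not revealed, this defect turns out to be undetectable.

\begin{proposition}\label{prop:reduction}
Assume $0<p\ell\le\frac12$. If $G\sim\calG(n,\gamma)$, then $\tG\sim\Prob_0$.
If $G\sim\calG(n,k,\gamma)$, then
\begin{equation}\label{eq:tv}
\dTV\big(P_{\tG},\Prob_1\big)\le
k e^{-\ell/3}+k^2(4p\ell^2)^{m+1}+\sqrt{2p\ell^2}.
\end{equation}
\end{proposition}

Choosing $\ell$ and $k$ as suitable powers of $n$ gives the lower bound.

\begin{theorem}\label{thm:main}
Fix $c>1$, suppose that Hypothesis~\ref{hyp:PC} holds for some
$\gamma\in(0,\frac12]$, and let $m=\lfloor\log_c(1/\gamma)\rfloor$. Let
$0<\alpha<\beta<1$ satisfy
\begin{equation}\label{eq:range}
\beta<\min\left\{\frac{(m+1)\alpha}{2},\ \
\frac12+\frac\alpha4-\frac{2-\alpha}{8m+4}\right\}.
\end{equation}
Then there are parameters $N_n\to\infty$, $K_n=\Theta(N_n^\beta)$ and
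$q_n=N_n^{-\alpha}$ such that every sequence of randomized polynomial-time
tests $\phi_n$ for $\PDS(N_n,K_n,cq_n,q_n)$ satisfies
\[
\liminf_{n\to\infty}\ \big(\Prob_0\{\phi_n=1\}+\Prob_1\{\phi_n=0\}\big)\ge1 .
\]
In particular, this conclusion holds under \eqref{eq:HWX}. If
Hypothesis~\ref{hyp:PC} holds for all $\gamma\in(0,\frac12]$, then it holds
whenever $0<\alpha<\beta<\frac12+\frac\alpha4$.
\end{theorem}

\begin{remark}
The range \eqref{eq:range} is strictly wider than \eqref{eq:HWX}. For example,
with $m=10$ and $\alpha=\frac12$, no $\beta>\alpha$ satisfies \eqref{eq:HWX},
while \eqref{eq:range} allows all $\beta\in(0.5,0.6]$.
\end{remark}

\section{Extensions and Open Problems}

\subsection{Communities of Deterministic Size}

Let $\Prob_1'$ be defined like $\Prob_1$, but with $S$ uniform over the sets of
exactly $K$ vertices. Hardness for this model was left open in
\cite[Section 4.2]{HWX15}, because the holes could not be controlled when the
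groups have equal sizes. It was later proved by another route in \cite{BBH18}.
Our lemma allows dependent parents, so it handles equal groups as well.

\begin{proposition}\label{prop:fixed}
In Step 2, draw $\pi$ uniformly among the assignments in which every parent has
exactly $\ell$ children. Then Proposition~\ref{prop:reduction} holds with
\eqref{eq:tv} replaced by
\[
\dTV\big(P_{\tG},\Prob_1'\big)\le
k^2(p\ell^2)^{m+1}+\sqrt{2p\ell^2(1+\log K)} .
\]
Consequently, Theorem~\ref{thm:main} holds with $\Prob_1'$ in place of
$\Prob_1$.
\end{proposition}

\subsection{A Single Clique Density}

The constants $c$ and $\gamma$ enter \eqref{eq:range} only through $m$. Thus
Hypothesis~\ref{hyp:PC} for $\gamma=\frac12$ alone gives hardness at each point
of the hard regime for all $c$ sufficiently close to one. We do not know
whether it gives the whole hard regime for $c=2$.

\appendix

\section{Proofs}\label{sec:proofs}

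\subsection{Proof of Proposition~\ref{prop:reduction}}

We begin with the lemma that controls the holes. Put
$\lambda=\frac{(p-q)^2}{p(1-p)}$, so that the likelihood ratio of $\Bern(q)$ to
$\Bern(p)$ has second moment $1+\lambda$ under $\Bern(p)$.

\begin{lemma}\label{lmm:holes}
Let $S\subset[N]$, and let $(\pi_i)_{i\in S}$ be random labels in a finite set
$C$. Given the labels, join pairs in $S$ independently, with probability $q$ if
their labels agree and $p$ otherwise. Let $Q$ be the marginal law of this
graph, and let $P$ be the Erd\H{o}s-R\'enyi law on $S$ with edge probability
$p$. Then
\[
D(Q\|P)\le\sum_{i\in S}\sum_{s\in C}
\Expect\Big[w_{is}^2\big((1+\lambda)^{a_{is}}-1\big)\Big],
\]
where $w_{is}=\Prob\{\pi_i=s\mid\pi_{<i}\}$ and
$a_{is}=|\{j\in S:j<i,\ \pi_j=s\}|$.
\end{lemma}

\begin{proof}
Let $X_i=(X_{ij})_{j\in S,\,j<i}$ record the edges from $i$ to earlier
vertices. Under $P$ these rows are independent, and the law $P_i$ of $X_i$ is a
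product of copies of $\Bern(p)$. In the labeled model, $X_{<i}$ is generated
from $\pi_{<i}$ and its own coins, so $X_i$ is independent of $X_{<i}$ given
$\pi_{<i}$. Thus $Q_{X_i|X_{<i}}=\Expect[Q_{X_i|\pi_{<i}}\mid X_{<i}]$, and the
chain rule and convexity give
\[
D(Q\|P)=\sum_{i\in S}\Expect\,D\big(Q_{X_i|X_{<i}}\,\big\|\,P_i\big)
\le\sum_{i\in S}\Expect\,D\big(Q_{X_i|\pi_{<i}}\,\big\|\,P_i\big).
\]
Fix $i$ and $\pi_{<i}$. The density of $Q_{X_i|\pi_{<i}}$ with respect to $P_i$
is $\sum_{s\in C}w_{is}L_s$, where
\[
L_s=\prod_{j\in S:\ j<i,\ \pi_j=s}
\Big(\frac qp\Big)^{X_{ij}}\Big(\frac{1-q}{1-p}\Big)^{1-X_{ij}} .
\]
The $L_s$ involve disjoint sets of coordinates, so they are independent under
$P_i$. Each has mean one and second moment $(1+\lambda)^{a_{is}}$. By
\eqref{eq:standard},
\[
D\big(Q_{X_i|\pi_{<i}}\,\big\|\,P_i\big)
\le\Var_{P_i}\Big(\sum_{s\in C}w_{is}L_s\Big)
=\sum_{s\in C}w_{is}^2\big((1+\lambda)^{a_{is}}-1\big). \qedhere
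\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Suppose first that $G\sim\calG(n,\gamma)$. By \eqref{eq:split}, all the bits
$\xi_{st}(r)$ are i.i.d.\ $\Bern(1/c)$, and they are independent of $(\pi,H)$.
Distinct edges of $H$ read distinct bits. So, given $(\pi,H)$, each edge is
kept independently with probability $1/c$, and $\tG\sim\calG(N,q)$.

Now suppose that $G\sim\calG(n,k,\gamma)$. By convexity of total variation, it
suffices to prove \eqref{eq:tv} conditionally on the clique $C$. Call block
$(s,t)$ \emph{planted} if $s\ne t$ and $s,t\in C$. Let $G^*$ be the graph
obtained by keeping every edge of $H$ in the planted blocks and following
Step~3 in the others. The bits of the other blocks are still i.i.d.\
$\Bern(1/c)$. Hence, given $\pi$, the edges of $G^*$ are independent, with
probability $p$ in planted blocks and $q$ elsewhere. We compare $\tG$ with
$G^*$, and then $G^*$ with $\Prob_1$.

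The first $m$ bits of a planted block are ones, so $\tG=G^*$ unless some
planted block contains $m+1$ edges of $H$. Except with probability
$ke^{-\ell/3}$, every vertex of $C$ has at most $2\ell$ children. For such
$\pi$, a planted block has at most $4\ell^2$ pairs, so it contains $m+1$ edges
with probability at most $(4\ell^2)^{m+1}p^{m+1}$. Therefore
\begin{equation}\label{eq:overflow}
\dTV\big(P_{\tG},P_{G^*}\big)\le\Prob\{\tG\ne G^*\}
\le ke^{-\ell/3}+k^2(4p\ell^2)^{m+1}.
\end{equation}

The set $S=\{i:\pi_i\in C\}$ contains each vertex independently with
probability $k/n=K/N$, exactly like the community under $\Prob_1$. Condition on
$S$. In both models, the pairs not inside $S$ are i.i.d.\ $\Bern(q)$ and are
independent of the pairs inside $S$. Inside $S$, the two models have the laws
$Q$ and $P$ of Lemma~\ref{lmm:holes}, with labels i.i.d.\ uniform on $C$, so
that $w_{is}=1/k$. Averaging over $S$ and using joint convexity, we obtain
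\[
D\big(P_{G^*}\|\Prob_1\big)\le\frac1{k^2}\sum_{i=1}^N\sum_{s\in C}
\Expect\Big[\ones_{\{\pi_i\in C\}}\big((1+\lambda)^{a_{is}}-1\big)\Big].
\]
Here $a_{is}=|\{j<i:\pi_j=s\}|$ is $\Binom(i-1,1/n)$ and is independent of
$\pi_i$. Thus $\Expect(1+\lambda)^{a_{is}}=(1+\lambda/n)^{i-1}\le
e^{\lambda\ell}$, and
\begin{equation}\label{eq:kl}
D\big(P_{G^*}\|\Prob_1\big)
\le\frac1{k^2}\cdot Nk\cdot\frac kn\,\big(e^{\lambda\ell}-1\big)
=\ell\big(e^{\lambda\ell}-1\big)\le4p\ell^2 .
\end{equation}
The last step uses $\lambda\le\frac p{1-p}\le2p$, $\ 2p\ell\le1$, and
$e^x-1\le2x$ on $[0,1]$. Pinsker's inequality now gives
$\dTV(P_{G^*},\Prob_1)\le\sqrt{2p\ell^2}$. Adding \eqref{eq:overflow} proves
\eqref{eq:tv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Since $\beta>\alpha$, condition \eqref{eq:range} forces $m\ge2$. Its two parts
say exactly that $(m+1)\alpha-2\beta$ exceeds $0$ and exceeds $2m(2\beta-1)$.
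So we can choose $x$ with
\begin{equation}\label{eq:x}
\max\{0,\,2\beta-1\}<x<\frac{(m+1)\alpha-2\beta}{2m}.
\end{equation}
Using $\beta>\alpha$ again, we have $x<\alpha/2<\beta$. For all large $n$, set
\[
\ell=\big\lceil n^{\frac{x}{1-x}}\big\rceil,\qquad
k=\big\lceil n^{\frac{\beta-x}{1-x}}\big\rceil,\qquad
N=n\ell,\qquad K=k\ell,\qquad q=N^{-\alpha}.
\]
Then $N$ is polynomial in $n$, and $\ell=\Theta(N^x)$,
$k=\Theta(N^{\beta-x})$, $K=\Theta(N^\beta)$. The quantities
\[
p\ell^2=\Theta\big(N^{2x-\alpha}\big),\qquad
k^2(p\ell^2)^{m+1}=\Theta\big(N^{2\beta+2mx-(m+1)\alpha}\big),\qquad
ke^{-\ell/3}
\]
all tend to zero. Hence Proposition~\ref{prop:reduction} applies, and the right
side of \eqref{eq:tv} is $o(1)$. It follows that $G\mapsto\phi_n(\tG)$ is a
randomized polynomial-time test for $\PC(n,k,\gamma)$ whose error is within
$o(1)$ of the error of $\phi_n$. Since $x>2\beta-1$, we have
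$\frac{\log k}{\log n}\to\frac{\beta-x}{1-x}<\frac12$. By
Hypothesis~\ref{hyp:PC}, these errors have limit inferior at least one.

Next we check that \eqref{eq:HWX} implies \eqref{eq:range}. As $\alpha<1$,
\eqref{eq:HWX} gives
\[
\beta<\frac12+\frac\alpha4+\frac{3\alpha}{4(m\alpha+1)}-\frac2{m\alpha}
<\frac12+\frac\alpha4-\frac5{4m\alpha}.
\]
The second bound in \eqref{eq:range} follows because
$\frac5{4m\alpha}>\frac1{4m}>\frac{2-\alpha}{8m+4}$. The display and
$\beta>\alpha/4$ also give $m\alpha>\frac52$, so
$\frac{(m+1)\alpha}2>1>\beta$, which is the first bound.

Lastly, $m\to\infty$ as $\gamma\to0$, and the right side of \eqref{eq:range}
then tends to $\frac12+\frac\alpha4$. This proves the final assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fixed}}

\begin{proof}
We follow the proof of Proposition~\ref{prop:reduction}. The null case and the
construction of $G^*$ did not use the law of $\pi$. Each planted block now has
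exactly $\ell^2$ pairs, so $\Prob\{\tG\ne G^*\}\le k^2(p\ell^2)^{m+1}$.

The set $S$ is uniform among sets of size $K$. Given $S$, its labels are
uniform among the assignments that use each $s\in C$ exactly $\ell$ times. If
$i$ is the $r$th largest element of $S$, then $a_{is}\le\ell$ and
$w_{is}=(\ell-a_{is})/r$. Hence $\sum_s w_{is}^2\le\max_s w_{is}\le\ell/r$, and
Lemma~\ref{lmm:holes} yields, as in \eqref{eq:kl},
\[
D\big(P_{G^*}\|\Prob_1'\big)\le\big(e^{\lambda\ell}-1\big)
\sum_{r=1}^K\frac\ell r\le4p\ell^2(1+\log K).
\]
Pinsker's inequality gives the stated bound. With the parameters chosen for
Theorem~\ref{thm:main}, $p\ell^2$ is of the order of a negative power of $N$.
So the bound tends to zero, and the rest of that proof is unchanged.
\end{proof}

\end{document}
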